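\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathit{RN}}

\title[Global dynamics of Hill systems]{Global Dynamics of Hill Systems: Which Regulatory Networks Converge, Oscillate, or Have Strange Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the standard model of a regulatory network, in which each species decays linearly and each edge carries one Hill function. We determine from the signed graph whether a stable periodic orbit or a strange attractor occurs somewhere in parameter space. A strongly connected network with a negative cycle has strange attractors unless it belongs to one of two explicit families. In the first the Poincar\'e--Bendixson alternative holds, and in the second there is a Lyapunov function. The classification is complete for additive interactions. For arbitrary sums and products it is complete apart from one configuration within the second family.

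This gives a necessary and sufficient form of Thomas' rule for oscillation. It also gives a three-gene network with only negative feedback whose Jacobian is stable at every point and which has a strange attractor.
\end{abstract}

\maketitle

\part{Overview}

\section{Introduction}

This paper addresses two questions.
\begin{description}
\item[Question 1] \emph{Given a regulatory network, does the associated differential equation have a stable periodic orbit for some parameter value?}
\item[Question 2] \emph{Does it have a chaotic attractor for some parameter value?}
\end{description}
Both are part of the second goal of Gameiro, Gedeon, Kokubu, Mischaikow, Oka, Rivas and Vieira \cite{GGK}, which is to describe the dynamics of a network throughout its parameter space. They compute Morse graphs and Conley complexes for steep ramp systems, one parameter region at a time, and they certify periodic orbits in examples. Among the remaining challenges they list the detection of more complicated recurrence and the passage from ramp functions to Hill functions. We show that for Hill functions the two questions can be answered by inspecting the network.

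A \emph{regulatory network} $\RN$ is a directed graph on nodes $1,\dots,N$ in which each edge is activating (sign $+$) or repressing (sign $-$). Self-edges are allowed. Its \emph{Hill systems} are the equations
\begin{equation}\label{eq:hill}
\dot x_i=-\gamma_ix_i+f_i\bigl(H_{ij}(x_j): j \text{ a source of } i\bigr),\qquad x\in(0,\infty)^N,
\end{equation}
where
\[
H_{ij}(x)=\ell_{ij}+d_{ij}\frac{x^{n_{ij}}}{\theta_{ij}^{n_{ij}}+x^{n_{ij}}}
\qquad\text{or}\qquad
H_{ij}(x)=\ell_{ij}+d_{ij}\frac{\theta_{ij}^{n_{ij}}}{\theta_{ij}^{n_{ij}}+x^{n_{ij}}}
\]
according as the edge is activating or repressing. As in \cite{GGK}, the \emph{interaction function} $f_i$ is a fixed product of sums or sum of products of its arguments. It is a positive constant if $i$ has no source. The parameters $(\gamma,\ell,d,\theta,n)$ are arbitrary positive numbers.

A \emph{cycle} is a simple closed directed path through at least two nodes, so self-edges are not cycles. The sign of a path is the product of the signs of its edges. Two families of networks are exceptional.

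\begin{defn}
A \emph{negative ring} is a network of one of the following forms.
\begin{enumerate}
\item[(i)] $N\ge3$, and there is a negative cycle through all nodes. Every other edge is a self-edge, or is the reverse of an edge of this cycle and has the same sign as that edge.
\item[(ii)] $N=2$, the two nodes form a negative cycle, and at least one of them has an activating self-edge.
\end{enumerate}
\end{defn}

\begin{defn}
A \emph{damped pair} is a network that consists of the following.
\begin{enumerate}
\item[(i)] Two nodes $x,y$ that form a negative cycle.
\item[(ii)] Nodes $z_1,\dots,z_m$, $m\ge0$, called \emph{apexes}. Each has an edge from $x$ and an edge to $y$, and the cycle through $x,z_k,y$ is positive.
\item[(iii)] For each $k$, a possibly trivial chain of further nodes starting at $z_k$, in which consecutive nodes form positive cycles of length two. The chains are disjoint.
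\item[(iv)] Any self-edges, except activating ones at $x$ or $y$.
\end{enumerate}
\end{defn}

We make one assumption on the interaction functions. It concerns only damped pairs with $m\ge2$, and it always holds if the $f_i$ are sums.
\begin{description}
\item[A] In a damped pair, no monomial of $f_y$ contains the Hill functions of two different apexes.
\end{description}

A \emph{strange attractor} is a compact invariant set with the following properties. It contains no equilibrium and is not a periodic orbit. Its basin has nonempty interior. It contains a dense forward orbit with a positive Lyapunov exponent.

\begin{thm}\label{thm:main}
Let $\RN$ be a strongly connected regulatory network whose interaction functions satisfy {\bf A}.
\begin{description}
\item[E] If $\RN$ has no negative cycle or is a damped pair, then at every parameter value almost every solution of \eqref{eq:hill} approaches the set of equilibria. For a damped pair every solution does.
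\item[P] If $\RN$ is a negative ring, then \eqref{eq:hill} has a stable periodic orbit for an open set of parameters. At every parameter value, every $\omega$-limit set without equilibria is a periodic orbit.
\item[C] In all other cases the set of parameters at which \eqref{eq:hill} has a strange attractor is not Lebesgue null. There is also an open set of parameters with a stable periodic orbit, and an open set with a horseshoe.
\end{description}
\end{thm}

Here open sets are understood to be nonempty. We refer to {\bf E}, {\bf P} and {\bf C} as the \emph{type} of $\RN$. Question 1 now has an answer for every network.

\begin{cor}\label{cor:osc}
Assume {\bf A} for each strongly connected component of a network. The network has a Hill system with an asymptotically stable periodic orbit if and only if some component contains a negative cycle and is not a damped pair.
\end{cor}

\begin{cor}\label{cor:MY}
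Consider the three-node network with edges $x\to y\dashv x$ and $x\to z\dashv x$ and no self-edges. Each of its Hill systems has a unique equilibrium, and at every point of phase space all eigenvalues of the Jacobian have negative real part. Some of these systems have a strange attractor.
\end{cor}

The proof of {\bf C} has four steps.
\begin{description}
\item[Step 1] Replace Hill systems by a class of additive limit systems.
\item[Step 2] Show that every network of type {\bf C} is built from one of four small networks by operations that preserve dynamics.
\item[Step 3] For each of the four, let a nearly neutral oscillator graze one very steep Hill function, and compute the limit of the return map.
\item[Step 4] Rescale this limit to the quadratic family.
\end{description}

\section{Prelude}

Thomas \cite{Th81} conjectured that sustained oscillation requires a negative cycle. This follows from Hirsch's theory of cooperative systems \cite{Hir}; see also Gouz\'e \cite{Gou} and Snoussi \cite{Sno}. The condition is not sufficient, and Corollary~\ref{cor:osc} identifies the exceptions. The closest earlier classification known to us is that of Blanchini, Franco and Giordano \cite{BFG}, which concerns the ways in which an equilibrium can lose stability. Local analysis cannot answer Question 1, since the network of Corollary~\ref{cor:MY} is sign stable in the sense of Quirk and Ruppert \cite{QR}.

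For a single negative cycle, periodic orbits were found by Hastings, Tyson and Webster \cite{HTW}, and Mallet-Paret and Smith \cite{MPS} proved the Poincar\'e--Bendixson theorem. It was extended to rings by Elkhader \cite{Elk} and by Weiss and Margaliot \cite{WM}. Thus {\bf P} and the first case of {\bf E} are essentially known. Our contributions are {\bf C} and the convergence of damped pairs. The latter adapts the Lyapunov function that Fiedler and Gedeon \cite{FG} constructed for tridiagonal systems.

Chaos has been established in particular models, among them cyclic systems with non-monotone feedback \cite{Ged} and switching networks \cite{Edw}. Small chaotic Hill networks have been found numerically \cite{Zh}. Thomas proposed that chaos requires a positive circuit as well as a negative one \cite{Th99,KT}. Corollary~\ref{cor:MY} shows that this is false, even when the diagonal entries of the Jacobian are counted as circuits.

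Three ideas in the proof come from elsewhere. Fast nodes are used to pass dynamics to larger networks, as in Banaji's work on reaction networks \cite{Ban}. Grazing as a source of chaos goes back to Nordmark \cite{Nor}. The rescaling to the quadratic family is the one used near homoclinic tangencies \cite{PT}.

Part 2 carries out Steps 1 and 2. Part 3 proves {\bf E} and {\bf P} and carries out Steps 3 and 4. Part 4 contains examples and open problems.

\part{Combinatorial Reduction}

\section{Limit systems}

Set $\sigma(t)=1/(1+e^{-t})$. In this section and the next, auxiliary networks may have parallel edges.

\begin{defn}
A \emph{limit system} of $\RN$ is an equation on $\R^N$ of the form
\[
\dot X_i=-\gamma_iX_i+\sum_{\text{edges } j\to i}\phi_{ij}(X_j),\qquad \gamma_i\ge0 .
\]
Each $\phi_{ij}(X)$ is one of $b+c\,\sigma(k(X-\theta))$, $b+cX$, $b+ce^{kX}$, with real constants. It is nondecreasing on an activating edge and nonincreasing on a repressing edge. It may be zero.
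\end{defn}

\begin{lem}\label{lem:zoom}
Let $\RN$ have no parallel edges, and fix any interaction functions. On compact sets, every limit system is a $C^\infty$ limit of Hill systems written in affine coordinates. The same holds for smooth families.
\end{lem}

\begin{proof}
Linear and exponential functions are limits of logistic ones. We may therefore assume that all $\gamma_i>0$ and that $\phi_{ij}=b+c\,\sigma(k(X-\theta))$ with $ck\ne0$. Put
\[
x_i^0=f_i(\mathbf 1)/\gamma_i,\qquad x=x^0+\rho X,\qquad \theta_{ij}=x_j^0+\rho\theta,\qquad n_{ij}=|k|x_j^0/\rho .
\]
As $\rho\to0$,
\[
\frac{x_j^{n_{ij}}}{\theta_{ij}^{n_{ij}}+x_j^{n_{ij}}}=\sigma\bigl(n_{ij}\log(x_j/\theta_{ij})\bigr)\longrightarrow\sigma(|k|(X_j-\theta)).
\]
Since $\partial_jf_i(\mathbf 1)>0$, we can choose $\ell_{ij},d_{ij}>0$ so that $H_{ij}=1+\rho\,\phi_{ij}(X_j)/\partial_jf_i(\mathbf 1)+O(\rho^2)$. Substitution in \eqref{eq:hill} gives the limit system up to $O(\rho)$, with all derivatives.
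\end{proof}

\begin{defn}
A network is \emph{quadratic} if the following holds for every $r\in\mathbb N$ and $\varepsilon>0$. There is a smooth family of limit systems, indexed by $\mu\in[0,3]$, with a return map to a local section that is $\varepsilon$-close in $C^r$ to
\begin{equation}\label{eq:quad}
(\xi,\eta)\longmapsto(\mu-\xi^2,\,0),\qquad |\xi|\le3,\ |\eta|\le1 .
\end{equation}
Here $(\xi,\eta)\in\R\times\R^{N-2}$ are coordinates on the section that depend smoothly on $\mu$, and closeness is in $(\mu,\xi,\eta)$. The return need not be the first one.
\end{defn}

We use the following theorem of Viana \cite{Via} on quadratic-like families. It extends work of Benedicks and Carleson \cite{BC} and of Mora and Viana \cite{MV}. It is usually stated for $1-\mu\xi^2$, which differs from $\mu-\xi^2$ by a scaling of $\xi$.

\begin{thm}\label{thm:viana}
In each dimension there are $r$ and $\varepsilon>0$ with the following property. Every smooth family of diffeomorphisms that is $\varepsilon$-close in $C^r$ to \eqref{eq:quad} has a strange attractor for a set of $\mu$ of positive Lebesgue measure.
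\end{thm}

\begin{prop}\label{prop:quadC}
If a network without parallel edges is quadratic, then the conclusion of {\bf C} holds for it, for any interaction functions.
\end{prop}

\begin{proof}
Lemma~\ref{lem:zoom} gives a curve $\mu\mapsto\lambda(\mu)$ of Hill parameters to which Theorem~\ref{thm:viana} applies. The theorem also applies to $\lambda(\mu)+v$ for every small vector $v$. By Fubini's theorem the set of parameters with a strange attractor is not null. The map \eqref{eq:quad} has a hyperbolic attracting fixed point at $\mu=1/2$ and a hyperbolic horseshoe at $\mu=3$. Both persist under perturbation.
\end{proof}

The change of variable $X_i\mapsto-X_i$ preserves the class of limit systems. It reverses the signs of the edges between $i$ and the other nodes. In a strongly connected network, two sign assignments that agree on all cycles differ by such reflections. Hence only the signs of cycles and self-edges matter.

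We enlarge networks by three operations.
\begin{description}
\item[O1] Add nodes and edges.
\item[O2] Add a node $k$ and an activating edge $j\to k$, and let some of the edges leaving $j$ leave $k$ instead. Applied to a single edge, this is a subdivision.
\item[O3] Suppose that either $i=j$, or there is an edge from $j$ to $i$ that carries a linear function. Set $\kappa=+1$ in the first case, and let $-\kappa$ be the sign of that edge in the second. Add a node $k$, an activating edge $j\to k$, and an edge from $k$ to $i$ of sign $\kappa$. Let some edges from $j$ to third nodes leave $k$ instead. Let some edges from third nodes to $i$ enter $k$ instead, with their signs multiplied by $\kappa$.
\end{description}

\begin{lem}\label{lem:ops}
The operations {\bf O1}--{\bf O3} preserve the property of being quadratic. They also preserve the existence of a limit system with a hyperbolic stable periodic orbit.
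\end{lem}

\begin{proof}
Give each new node the equation $\epsilon\dot X_k=-X_k+G(X)$, where $G$ depends only on the old variables. Edges that now leave $k$ keep their functions.

For {\bf O1} take $G=0$, and put the zero function on the new edges. For {\bf O2} take $G=X_j$. For {\bf O3} take $G=X_j+\kappa\Lambda^{-1}\Phi$, where $\Phi$ is the sum of the functions on the edges moved from $i$, and replace $\Phi$ in the equation of $X_i$ by $\kappa\Lambda(X_k-X_j)$. The term $-\kappa\Lambda X_j$ is absorbed by the decay of $X_i$ if $i=j$, and by the linear function on the edge from $j$ to $i$ otherwise. So in each case we have a limit system of the new network.

Setting $X_k=G(X)$ recovers the old system. This is exact for {\bf O1} and {\bf O2}, and holds up to $O(1/\Lambda)$ in $C^r$ for {\bf O3}. Fix $\Lambda$ large and let $\epsilon\to0$. By Fenichel's theory \cite{Fen}, the flow over a fixed positive time converges in $C^r$ to the reduced flow on the graph of $G$. Use $X_k-G(X)$ as an additional $\eta$-coordinate. Then the new return map is $C^r$-close to the old return map extended by zero.
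\end{proof}

\section{Four minimal networks}

Call the network $x\to y\dashv x$ \emph{the pair}. The \emph{minimal networks} are the following.
\begin{description}
\item[$\RN_1$] The pair, a node $z$, the edge $x\to z$, and one edge of either sign from $z$ to $x$ or to $y$. If that edge is $z\dashv y$, there is in addition an activating self-edge at $x$ or at $y$.
\item[$\RN_2$] The pair, the path $x\to z\dashv y$, and two nodes $p,q$ with edges $z\to p\to z$ and $z\to q\to z$.
\item[$\RN_3$] The cycle $x_1\to x_2\to x_3\dashv x_1$ and a second edge $x_3\to x_1$.
\item[$\RN_4$] The pair and the path $x\to z_1\to z_2\dashv y$.
\end{description}

\begin{prop}\label{prop:graph}
Up to reflections, every network of type {\bf C} is obtained from a minimal network by {\bf O1}--{\bf O3}. Operation {\bf O3} with $i\ne j$ is needed only for the edge $x\to y$ of $\RN_4$.
\end{prop}

\begin{proof}
By {\bf O1} it suffices to find a suitable subnetwork. An \emph{ear} of a cycle $C$ is a directed path that starts and ends on $C$, possibly at the same node, and has at least one interior node, with all interior nodes off $C$. By strong connectivity, every edge between $C$ and its complement lies on an ear.

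\emph{Case 1: there is a negative cycle $C$ of length at least three.}

Suppose first that $C$ misses a node. Take an ear from $a$ to $b$.
\begin{itemize}
\item If $a=b$, then $C$ with the ear is a subdivision of $\RN_1$ with $x=a$.
\item Suppose $a\ne b$ and the arc of $C$ from $a$ to $b$ has an interior node. Call that node $y$ and set $x=b$. Start from $\RN_1$ with an edge from $z$ to $x$. Apply {\bf O2} to both edges leaving $x$, with new node $a$, and then subdivide.
\item Suppose that arc is a single edge. If the ear has the same sign as this edge, we have a subdivision of $\RN_1$ with the edge $z\to y$. Otherwise we have a subdivision of $\RN_3$.
\end{itemize}

Suppose next that $C$ contains all nodes. Every edge outside $C$, other than a self-edge, closes a shorter cycle $C'$ with an arc of $C$. Since the network is not a negative ring, some such $C'$ is negative or has length at least three. If $C'$ is negative, then $C\cup C'$ is a subdivision of $\RN_1$ with the edge $z\to y$. If $C'$ is positive, then $C\cup C'$ is a subdivision of $\RN_3$.

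\emph{Case 2: all negative cycles have length two.}

Here $N\ge3$, since a negative cycle on two nodes is by itself a negative ring or a damped pair. If some negative cycle meets another cycle in exactly one node, we have a subdivision of $\RN_1$. Assume that this does not happen, and fix a negative cycle on nodes $x,y$.

Every ear of this cycle then joins $x$ to $y$ or $y$ to $x$, and it closes a positive cycle. If some ear has two or more interior nodes, we have a subdivision of $\RN_4$. So assume that every ear has one interior node. If $x$ or $y$ has an activating self-edge, we have $\RN_1$, so assume that neither does.

Ears cannot occur in both directions. With different interior nodes, two such ears would form a negative cycle of length four. With the same interior node, they would give a cycle that meets $\{x,y\}$ only in $x$. So we may write the ears as $x\to z_k\dashv y$, $k=1,\dots,m$.

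Delete $x$ and $y$. In what remains, each node is reachable from some $z_k$ and reaches some $z_l$. No $z_k$ reaches a different $z_l$, because that would give a longer ear. Hence what remains is a disjoint union of strongly connected networks $G_k\ni z_k$.

Suppose that $G_k$ contains a cycle of length at least three. Choose one at minimal distance from $z_k$. It is positive. Every edge of a shortest path from $z_k$ to it lies on a cycle, and by minimality that cycle has length two. Each of these two-cycles meets the previous one, or the cycle through $x,z_k,y$, in exactly one node, so it is positive. This configuration comes from $\RN_4$ as follows. Apply {\bf O3} to the edge $x\to y$, moving the edges $x\to z_1$ and $z_2\dashv y$ of $\RN_4$. This produces an apex that carries a positive cycle of length three. Move that cycle along the path by repeated use of {\bf O3} with $i=j$, and then subdivide it.

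Otherwise every $G_k$ is a tree whose edges are two-cycles, and these are positive for the same reason. Root $G_k$ at $z_k$. If some node has two children, the configuration comes from $\RN_2$ by repeated use of {\bf O3} with $i=j$. If no node of any $G_k$ has two children, the network is a damped pair, which is excluded.
\end{proof}

\part{Continuous Dynamics}

\section{Networks of types E and P}

Every solution of \eqref{eq:hill} enters a fixed compact box in $(0,\infty)^N$. The partial derivatives associated with edges between different nodes never vanish.

\begin{prop}\label{prop:damped}
Under {\bf A}, every solution of a Hill system of a damped pair approaches the set of equilibria.
\end{prop}

\begin{proof}
After reflections, the edges from $x$ to the apexes and the edges in the chains are activating, and
\[
\dot x=f(x,y),\qquad \dot y=g(x,y,z_1,\dots,z_m),\qquad f_x,\ f_y,\ g_y,\ g_{z_k}<0 .
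\]
We extend the system from the box to $\R^N$ so that these signs persist and each right-hand side maps onto $\R$ as a function of any one of its other sources. To do so, replace each right-hand side $F_i(X)$ by $F_i(c(X))+\sum_j\pm(X_j-c_j(X_j))$. Here $c_j$ is a smooth function with $0<c_j'\le1$ that equals the identity on the box and takes values in a slightly larger box. The sum runs over the variables on which $F_i$ depends with a prescribed sign, and uses those signs.

\emph{The chains.} Let $v_0=x$, and let $v_1=z_k,v_2,\dots,v_n$ be a chain. We claim that for every smooth $Q(v_0,v_1)$ with $\partial Q/\partial v_1>0$ there is a smooth $S(v_0,\dots,v_n)$ such that
\begin{equation}\label{eq:passive}
\dot v_0\,Q(v_0,v_1)+\dot S\le0 ,
\end{equation}
with equality only if $\dot v_1=\dots=\dot v_n=0$.

Put $G(v_0,v_1)=-\int_0^{v_0}Q(s,v_1)\,ds$ and $G_1=\partial G/\partial v_1$. Then $\dot v_0Q+\dot G=\dot v_1G_1$, and $G_1$ has a negative derivative in $v_0$. Let $\vartheta(v_1,v_2)$ be the value of $v_0$ at which $\dot v_1=0$. It has a negative derivative in $v_2$, and $\dot v_1$ has the sign of $v_0-\vartheta$. Hence
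\[
\dot v_1\,G_1(v_0,v_1)\le\dot v_1\,Q'(v_1,v_2),\qquad Q'(v_1,v_2):=G_1(\vartheta(v_1,v_2),v_1),
\]
with equality only if $\dot v_1=0$. Since $\partial Q'/\partial v_2>0$, we may repeat the step. At the last node $Q'$ depends on $v_n$ alone, so $\dot v_nQ'$ is a time derivative. This proves the claim.

\emph{The pair.} Define $Y(x)$ by $f(x,Y(x))=0$, so that $\dot x$ has the sign of $Y(x)-y$. Put $F(x,y)=-\int_{Y(x)}^yf(x,s)\,ds$. Then $F_x$ has the sign of $y-Y(x)$. Using this and $g_y<0$, we obtain
\[
\dot F=F_x\dot x-\dot x\,g(x,y,z)\le-\dot x\,g(x,Y(x),z),
\]
with equality only if $\dot x=0$.

If $m=0$, the right-hand side is a time derivative. If $m\ge1$, then {\bf A} gives $-g(x,Y(x),z)=\sum_kQ_k(x,z_k)$ with $\partial Q_k/\partial z_k>0$. Let $S_k$ be given by \eqref{eq:passive} for $Q_k$. Then $F+\sum_kS_k$ is nonincreasing along solutions.

In either case, on an $\omega$-limit set $x$ and all chain variables are stationary. Then $y=Y(x)$ is stationary as well.
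\end{proof}

\begin{proof}[Proof of {\bf E}]
Damped pairs are covered by Proposition~\ref{prop:damped}. If there is no negative cycle, then after reflections the system is cooperative and irreducible. For such a system almost every bounded solution approaches the set of equilibria \cite{Hir}.
\end{proof}

\begin{proof}[Proof of {\bf P}]
The statement on $\omega$-limit sets is the Poincar\'e--Bendixson theorem. For $N\ge3$ it is proved in \cite{MPS,Elk,WM}. After reflections the Jacobian of a negative ring is irreducible and has the $2$-cooperative sign pattern of \cite{WM}, in which the diagonal is unrestricted.

For existence, consider for small $\delta>0$ the two limit systems
\begin{gather*}
\dot x_1=-x_1-(8+\delta)\tanh x_3,\qquad \dot x_2=x_1-x_2,\qquad \dot x_3=x_2-x_3;\\
\dot x=-x+(1+\delta)\tanh x-y,\qquad \dot y=x .
\end{gather*}
Both undergo a Hopf bifurcation at $\delta=0$, and neither has quadratic terms. On an oscillation of amplitude $R$, the cubic term multiplies the gain of $\tanh$ by $1-R^2/4$. The real part of the critical eigenvalues increases with this gain. So both bifurcations are supercritical and produce a hyperbolic stable periodic orbit. Now apply Lemma~\ref{lem:ops} with {\bf O2} and {\bf O1}, and then Lemma~\ref{lem:zoom}.
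\end{proof}

\section{Limits of return maps}

We collect three elementary limits. Convergence is in $C^r$ on compact sets, for every $r$, and includes any smooth parameters.

\begin{lem}[Pulses]\label{lem:pulse}
Consider $\dot w=B_\delta(t,w)+\rho_\delta(t)V(w)$, where $B_\delta\to B$ and $V$ is a complete vector field. Assume that $\rho_\delta\ge0$, that $\int\rho_\delta\to1$, and that $\rho_\delta\to0$ uniformly away from $t=0$. Then the solution map from a negative time to a positive time converges. The limit is the flow of $B$ up to time $0$, followed by the time-one map of $V$, followed by the flow of $B$.
\end{lem}

\begin{proof}
In the time $\tau=t+\int\rho_\delta$ the equation reads $w'=aB_\delta+(1-a)V$, where $a=1/(1+\rho_\delta)$. The coefficient $1-a$ converges in $L^1$ to the indicator function of an interval of length one. Solutions and their derivatives depend continuously on the coefficients in $L^1$, by Gronwall's inequality.
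\end{proof}

\begin{lem}[Steps]\label{lem:step}
Consider a system with terms $\sigma(k(X_j-\theta))$, none of which occurs in the equation of $X_j$ itself. Replace them by Heaviside functions. Suppose that a solution of the resulting system crosses the thresholds one at a time, transversally, and at interior times. Then, near its initial point, the solution maps converge as $k\to\infty$.
\end{lem}

\begin{proof}
Near a crossing, take $X_j$ as the independent variable. The steep term is then a bounded function of the independent variable that converges in $L^1$.
\end{proof}

\begin{lem}[Rescaling]\label{lem:rescale}
Suppose that $g_K/K\to\Psi$ near $s_0$ as $K\to\infty$, where $\Psi'(s_0)=0\ne\Psi''(s_0)$. Then $g_K$ has a critical point $s_K\to s_0$. Put $c_K=-g_K''(s_K)/2$ and $\xi=c_K(s-s_K)$. In this coordinate the map $s\mapsto g_K(s)+C$ is
\[
\xi\longmapsto\mu-\xi^2+O(1/K),\qquad \mu=c_K\bigl(g_K(s_K)+C-s_K\bigr).
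\]
\end{lem}

\begin{proof}
Use Taylor's formula, together with $|c_K|\asymp K$ and $g_K^{(r)}=O(K)$.
\end{proof}

\section{Global dynamics of $\RN_1$ and $\RN_2$}

The goal of this section is the following theorem.

\begin{thm}\label{thm:timer}
The networks $\RN_1$ and $\RN_2$ are quadratic.
\end{thm}

The pair is set up as an almost neutral oscillator. Each maximum of $x$ sends a pulse to $z$, whose size depends exponentially on the amplitude. The node $z$ then acts as a timer that determines for how long a small force is applied to the oscillator.

\begin{proof}[Proof for $\RN_1$]
Consider the system
\begin{equation}\label{eq:timer}
\begin{aligned}
\dot x&=-y-\tfrac{\delta\beta\nu}{\pi}\,x+\delta\beta K\kappa_x\,U,\\
\dot y&=x+\delta\beta K\kappa_y\,U,\\
\dot z&=-\beta z+(2\pi\delta)^{-1/2}e^{(x-1)/\delta},
\end{aligned}
\qquad U=\sigma(k(z-1)).
\end{equation}
One of $\kappa_x,\kappa_y$ is the sign of the edge leaving $z$, and the other is zero. For $\nu\ge0$ this is a limit system. For $\nu<0$ it is a limit system if $x$ has an activating self-edge. If the self-edge is at $y$, we put the term $-\delta\beta\nu y/\pi$ in the second equation instead, and the formulas below are unchanged. We choose $K$ first, then $\beta$, then $k$, and finally $\delta$.

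Write $x=\cos t+\delta w_1$ and $y=\sin t+\delta w_2$. The last term in the equation of $z$ becomes $\rho_\delta(t)e^{w_1}$, where $\rho_\delta=(2\pi\delta)^{-1/2}e^{(\cos t-1)/\delta}$. Lemma~\ref{lem:pulse} applies as $\delta\to0$. In the limit, $z$ jumps by $e^{w_1(0)}$ at $t=0$. Variation of constants gives
\begin{equation}\label{eq:work}
s'=s-\nu+K\int_0^{2\pi}\psi(t)\,U(t)\,dt,\qquad \psi(t)=\kappa_x\cos t+\kappa_y\sin t,
\end{equation}
where $w_1(0)=\beta s$ and $w_1(2\pi)=\beta s'$.

The remaining variable $w_2(0)$ is a shift of phase of size $O(\delta)$ and does not enter. Thus the return map of \eqref{eq:timer} converges to the map in $(s,z)$ just described, where $z$ is read immediately before the pulse. More precisely, we take the section at a small negative time and transport these coordinates to it by the limit flow.

Let $s$ range over a compact subset of $(0,2\pi)$, and let $|z|\le1/2$. By Lemma~\ref{lem:step} we may let $k\to\infty$. Then $U=1$ until the time $\beta^{-1}\log(z+e^{\beta s})$, and $U=0$ afterwards. The new value of $z$ is $(z+e^{\beta s})e^{-2\pi\beta}$. As $\beta\to\infty$ the return map therefore converges to
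\begin{equation}\label{eq:sine}
(s,z)\longmapsto\bigl(s+K\Psi(s)-\nu,\ 0\bigr),\qquad\Psi(s)=\int_0^s\psi .
\end{equation}
In each case $\Psi$ has a nondegenerate critical point $s_0$:
\[
\begin{array}{c|cccc}
\text{edge}&z\to x&z\dashv x&z\to y&z\dashv y\\ \hline
\Psi(s)&\sin s&-\sin s&1-\cos s&\cos s-1\\
s_0&\pi/2&3\pi/2&\pi&\pi\\
\Psi(s_0)&1&1&2&-2
\end{array}
\]
Apply Lemma~\ref{lem:rescale} to $g_K(s)=s+K\Psi(s)$ and $C=-\nu$. The range $\mu\in[0,3]$ corresponds to $\nu=K\Psi(s_0)+O(1)$. This is positive in the first three cases. In the fourth case it is negative, and the activating self-edge is available.
\end{proof}

For the edge $z\dashv y$ a single interval of forcing can only remove energy from the oscillator. In $\RN_2$ the two extra nodes create a second, delayed interval.

\begin{proof}[Proof for $\RN_2$]
Keep the first two equations of \eqref{eq:timer}, with $\kappa_x=0$, $\kappa_y=-1$ and $U=\sigma(k(z-\frac72))$. Replace the third equation by
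\begin{align*}
\dot z&=\beta\bigl[-z+3\sigma(k(p-p_*))+\sigma(k(q-q_*))\bigr]+(2\pi\delta)^{-1/2}e^{(x-1)/\delta},\\
\dot p&=\beta\bigl[-p+\sigma(k(z-5))\bigr],\\
\dot q&=\beta\bigl[-q+\sigma(k(z-2))\bigr],
\end{align*}
where $p_*=e^{-3\pi\beta/2}$ and $q_*=1-e^{-\pi\beta}$. As before, the limit $\delta\to0$ gives a jump of $z$ by $e^{\beta s}$, together with \eqref{eq:work} for $\psi=-\sin t$. We consider initial values in the box
\[
|s-\pi/4|\le\pi/20,\qquad |z|,\ |q|\le e^{-\pi\beta/8},\qquad |p|\le p_*/2 .
\]

Replace the logistic functions by steps. Between crossings, each variable relaxes exponentially at rate $\beta$ to a constant. For large $\beta$ the following events occur in order.
\begin{enumerate}
\item After the pulse $z>5$, so $U=1$ and both $p$ and $q$ relax to $1$. The variable $p$ passes $p_*$ almost at once. From then on $z$ relaxes to $3$.
\item Near time $s$ the variable $z$ falls through $5$ and then through $7/2$. So $p$ starts to decay and $U=0$. Since $z>2$, the variable $q$ keeps rising.
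\item Near time $\pi$ the variable $q$ passes $q_*$. Now $z$ relaxes to $4$. It rises through $7/2$ but stays below $5$. So $U=1$, while $p$ continues to decay.
\item Near time $s+3\pi/2$ the variable $p$ falls through $p_*$. Now $z$ relaxes to $1$, and falls through $7/2$ and then through $2$. So $U=0$. Then $q$ falls through $q_*$, and all three variables decay to $0$.
\end{enumerate}
All crossings are transversal, so Lemma~\ref{lem:step} applies.

Each crossing time in (2)--(4) is found by inverting an exponential. It equals $s$, $\pi$ or $s+3\pi/2$, plus a constant multiple of $1/\beta$, plus an error. The error and its derivatives are exponentially small in $\beta$ when $z,p,q$ are measured in units of the sides of the box. At time $2\pi$ the quantities $z$, $q$ and $p/p_*$ are $O(e^{-\beta(\pi/2-s)})$. Since $\pi/2-s\ge\pi/5$, they are exponentially small in the same units. Differentiation in $s$ only contributes powers of $\beta$.

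As $\beta\to\infty$ the return map therefore converges to a map of the form \eqref{eq:sine}, with
\[
\Psi(s)=-\int_0^s\sin t\,dt-\int_\pi^{s+3\pi/2}\sin t\,dt=\cos s+\sin s .
\]
This function has a nondegenerate maximum at $s_0=\pi/4$, with value $\sqrt2>0$. Lemma~\ref{lem:rescale} completes the proof, with $\nu>0$.
\end{proof}

\section{Global dynamics of $\RN_3$ and $\RN_4$}

The goal of this section is the following theorem.

\begin{thm}\label{thm:ricker}
The networks $\RN_3$ and $\RN_4$ are quadratic. For $\RN_4$ the function on the edge $x\to y$ can be taken to be linear.
\end{thm}

Here the pulse acts directly on the oscillator. We isolate what is needed as a hypothesis.
\begin{description}
\item[H] $\dot X=F(X)$ is a limit system with a smooth family of $T$-periodic solutions $\Gamma_M$, for $M$ near $1$, and the following hold.
\begin{enumerate}
\item[(a)] Apart from the two multipliers that come from the phase and from $M$, all Floquet multipliers of $\Gamma_1$ lie inside the unit circle.
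\item[(b)] A coordinate $X_j$ attains its maximum $m(M)$ on $\Gamma_M$ at a single nondegenerate point, and $m'(1)\ne0$. On $\Gamma_1$ this happens at $t=0$.
\item[(c)] There is a vector field $G$ such that $F+\epsilon G$ is a limit system for small $\epsilon>0$. To first order in $\epsilon$, one turn of this system changes $M$ by a nonzero amount, in the direction in which $m$ increases.
\item[(d)] There is an edge of sign $\kappa$ from $j$ to a node $i\ne j$ that is not used by $F$ or $G$. Solve the variational equation along $\Gamma_1$ with initial value $\kappa e_i$ at $t=0$, and let $P_n$ be the $j$-th coordinate of the solution at time $nT$. Then $\sup_{n\ge1}P_n<0$.
\end{enumerate}
\end{description}

\begin{prop}\label{prop:H}
A network that satisfies {\bf H} is quadratic.
\end{prop}

\begin{proof}
\emph{The limit map.} Consider the limit system
\[
\dot X=F(X)+\delta\alpha\,G(X)+c\,\kappa\,\delta^{1/2}e^{(X_j-m(1))/\delta}\,e_i ,
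\]
and write $X=\Gamma_1(t)+\delta w$. In the equation for $w$ the last term becomes $\rho_\delta(t)\,\kappa e^{w_j}e_i$. By (b) and Laplace's method, $\rho_\delta$ satisfies the assumptions of Lemma~\ref{lem:pulse} for a suitable $c>0$. Since $i\ne j$, in the limit $w$ jumps by $\kappa e^{w_j}e_i$ at $t=0$.

The $j$-th coordinate of $\dot\Gamma_1(0)$ vanishes. So the limit of the time-$T$ map descends to the quotient by $\dot\Gamma_1(0)$, and the induced map is the limit of the rescaled return maps. It has the form $w\mapsto A(w+\kappa e^{w_j}e_i)+\alpha b$, where $A$ is the linearized return map of $\Gamma_1$.

By (a) and (b), the quotient splits into the stable subspace of $A$ and a fixed line. We parametrize the line by its $j$-th coordinate. By (c), the component of $b$ along the line is positive. After scaling $\alpha$ and translating the coordinates, the map becomes
\begin{equation}\label{eq:ricker}
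(\zeta,\eta)\longmapsto\bigl(\zeta+\alpha+P_\infty e^\lambda,\ A(\eta+e^\lambda v)\bigr),\qquad\lambda=\zeta+\eta_j .
\end{equation}
Here $v$ is the stable component of $\kappa e_i$, and $P_n=P_\infty+(A^nv)_j$. Thus $P_n\to P_\infty<0$ exponentially. A pulse of size $e^\lambda$ changes the value of $\lambda$ after $n$ further steps by $P_ne^\lambda$.

It remains to show that, for large $\alpha$, an iterate of \eqref{eq:ricker} is close to \eqref{eq:quad}. We choose $\delta$ afterwards.

\emph{The burst.} Start at step $n=-4$ with $\zeta=s-4\alpha$ and $|\eta|\le e^{-3\alpha}$. Let $s$ be near $s_0=-\log|P_1|$. Then, with all derivatives,
\[
\lambda_n=s+n\alpha+O(e^{-\alpha})\quad(-4\le n\le0),\qquad
\lambda_1=s+\alpha+P_1e^s+O(e^{-\alpha}).
\]
Put $g=s+P_\infty\sum_{n=-4}^1e^{\lambda_n}$. As $\alpha\to\infty$,
\[
e^{-\alpha}g\longrightarrow\Psi(s):=P_\infty\exp(s+P_1e^s).
\]
The function $\Psi$ has a nondegenerate critical point at $s_0$, and $\Psi(s_0)<0$. The dependence of $g$ on $\eta$ contributes $O(e^{-2\alpha})$.

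Apply Lemma~\ref{lem:rescale} to $g|_{\eta=0}$, with $K=e^\alpha$ and $C=J\alpha$ for an integer $J$. For every large $J$ there is a value $\alpha_J$ at which $\mu=0$, with $\alpha_J\to\infty$ and $J\asymp e^{\alpha_J}/\alpha_J$. Near this value the derivative of $g(s_K)+J\alpha-s_K$ in $\alpha$ is $\Psi(s_0)e^\alpha(1+o(1))$. Hence $\mu$ can be used as the parameter. It sweeps $[0,3]$ while $\alpha$ varies by $O(e^{-2\alpha})$. We use the coordinates $\xi=c_K(s-s_K)$ and $e^{3\alpha}\eta$, and restrict to $|\xi|\le3$. Then $g+J\alpha=s_K+O(e^{-\alpha})$.

\emph{The quiet phase.} We show by induction that the pulses with $2\le n\le J-5$ are negligible. The pulse at $n=1$ has size comparable to $e^\alpha$. By (d) there is therefore $c'>0$ with
\[
\lambda_n\le-c'e^\alpha\qquad(2\le n\le\alpha^2).
\]
For $n>\alpha^2$ the stable component left by that pulse is $o(1)$. Hence
\[
\lambda_n=s_K+(n-J)\alpha+o(1)\qquad(\alpha^2<n\le J-5).
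\]
So these pulses have total size $O(e^{-5\alpha})$. The same bound holds for their derivatives in $(\mu,\xi,e^{3\alpha}\eta)$, because the derivatives of the $\lambda_n$ in these variables are bounded.

At step $J-4$ we thus have $\zeta=s'-4\alpha$ and $\eta=O(e^{-5\alpha})$, where $s'=g+J\alpha+O(e^{-5\alpha})$. In the chosen coordinates the $J$-th iterate of \eqref{eq:ricker} is $(\mu-\xi^2,0)+O(e^{-\alpha})$ in $C^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ricker} for $\RN_3$]
Let $F$ be the linear system
\[
\dot x_1=-x_1-8x_3,\qquad\dot x_2=x_1-x_2,\qquad\dot x_3=x_2-x_3 .
\]
Its eigenvalues are $\pm i\sqrt3$ and $-3$. Take $j=3$, $i=1$ and $\kappa=1$, and let $M$ be the amplitude of $x_3$. The field $G(X)=X$ lowers the decay rates and makes the amplitude grow. So (a)--(c) hold. The response of $x_3$ to the initial value $e_1$ is
\[
\tfrac1{12}\bigl(e^{-3t}-\cos\sqrt3t+\sqrt3\sin\sqrt3t\bigr).
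\]
Hence $P_n=(e^{-3nT}-1)/12$, and (d) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ricker} for $\RN_4$]
For a large constant $k$, let $F$ be
\[
\dot x=-y,\qquad\dot y=x,\qquad\dot z_1=x-z_1,\qquad\dot z_2=-z_2-e^{-kz_1}.
\]
The unused edge is $z_2\dashv y$. Let $G$ be the damping $(-x,-y,0,0)$. Condition (a) is clear.

For this computation we shift time so that $z_1=-M\cos t$ on $\Gamma_M$. Then $Z=-z_2$ is the periodic solution of
\[
\dot Z=-Z+e^{kM\cos t}.
\]
So $Z$ is an average of $e^{kM\cos t}$ over one period, with weights bounded above and below independently of $k$. In particular $Z$ has no critical point at $t=0$ or $t=\pi$. At a critical point $\ddot Z=-kM\sin t\,e^{kM\cos t}$. Hence $Z$ has a unique minimum, which is nondegenerate and lies in $(-\pi,0)$.

For large $k$ the derivative $\partial Z/\partial M$ is positive, so $m'(1)<0$. Damping decreases $M$ and therefore increases $m$. This proves (b) and (c).

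Set $M=1$ and $I=e^k/\sqrt k$, and let the minimum of $Z$ occur at $t=-\Delta$. Then $e^{k\cos\Delta}=Z(-\Delta)\asymp I$, which gives $\Delta\asymp\sqrt{(\log k)/k}$.

Start the variational equation at this time with the value $-e_y$. After time $\tau$ the $x$-component is $\sin\tau$, and the $z_1$-component is
\[
R(\tau)=\tfrac12\bigl(\sin\tau-\cos\tau+e^{-\tau}\bigr).
\]
Therefore
\[
\frac{P_n}{k}=\int_0^{2\pi n}e^{-(2\pi n-\tau)}\,e^{k\cos(\tau-\Delta)}\,R(\tau)\,d\tau .
\]
We estimate this integral uniformly in $n\ge1$, separating fixed small neighborhoods of the multiples of $2\pi$.
\begin{itemize}
\item Outside these neighborhoods the contribution is $O(e^{(1-c)k})$ for some $c>0$.
\item Near $0$ we have $R(\tau)=O(\tau^2)$. The contribution is $O(I(\Delta^2+1/k))=O(I(\log k)/k)$.
\item Near $2\pi,4\pi,\dots$ we have $R\le-1/3$, so the contribution is negative. On the final interval of length $1/(k\Delta)$ we have $e^{k\cos(\tau-\Delta)}\asymp I$. That interval alone contributes at most $-cI/\sqrt{k\log k}$.
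\end{itemize}
For large $k$ the last term dominates the first two. This proves (d).
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts {\bf E} and {\bf P} were proved above. By Theorems~\ref{thm:timer} and~\ref{thm:ricker} the minimal networks are quadratic. By Proposition~\ref{prop:graph} and Lemma~\ref{lem:ops}, so is every network of type {\bf C}. Now apply Proposition~\ref{prop:quadC}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:osc}]
A component of type {\bf P} or {\bf C} has a limit system with a hyperbolic stable periodic orbit. Operation {\bf O1} and Lemma~\ref{lem:zoom} carry this orbit to a Hill system of the whole network.

Conversely, suppose that there is an asymptotically stable periodic orbit. Choose a component on which the orbit is not constant, while it is constant on all components upstream. Freeze the upstream variables at these constants. We obtain a system on the chosen component in which a periodic orbit attracts an open set. The proof of {\bf E} uses only the signs of the partial derivatives and the additivity given by {\bf A}, so it applies to the frozen system. Hence the component is not of type {\bf E}.
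\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MY}]
In the order $y,x,z$ the Jacobian is tridiagonal. Its diagonal is negative, and opposite off-diagonal entries have opposite signs. A diagonal similarity turns it into the sum of a negative diagonal matrix and a skew-symmetric matrix. So its eigenvalues have negative real part.

At an equilibrium $y$ and $z$ are increasing functions of $x$. The remaining equation is then strictly decreasing in $x$, and has exactly one solution. Finally, the network is an instance of $\RN_1$.
\end{proof}

\part{Applications and Prospectives}

\section{Examples}

\begin{ex}
Consider the six-node network for the epithelial-to-mesenchymal transition in \cite[Figure 1]{GGK}. Divide its nodes into the groups \{Ovol2, miR34a, miR200\} and \{Zeb1, Snail1, TGFb\}. Apart from one self-edge, the repressions are exactly the edges between the two groups. So there is no negative cycle, and the network is of type {\bf E}.

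The three-node network with $3{,}600{,}000$ parameter nodes, for which \cite{GGK} certifies a periodic orbit, is a negative ring. It is of type {\bf P}. The three-node network with $87{,}280{,}405{,}632$ parameter nodes contains $\RN_1$, and is of type {\bf C}.
\end{ex}

\begin{ex}
Add to the pair a third gene that is activated by $x$. If the new gene represses $y$, the network is a damped pair, and every solution approaches the set of equilibria. If instead it activates $y$, activates $x$, or represses $x$, there are strange attractors. No self-regulation is involved in any of these four networks.
\end{ex}

\begin{ex}
In Corollary~\ref{cor:MY} we may use logistic limit systems with positive decay rates in place of Hill systems. This gives analytic vector fields on all of $\R^3$ whose Jacobian is stable at every point, some with a stable periodic orbit and some with a strange attractor. They are counterexamples to the Markus--Yamabe conjecture. The three-dimensional counterexample of \cite{CEG} has an unbounded orbit, and the periodic counterexamples of \cite{BL} start in dimension four. Gasull \cite{Gas} asks whether a periodic orbit is possible in dimension three.
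\end{ex}

\section{Future Directions and Concluding Remarks}

One case is left open. It is a damped pair in which the Hill functions of two apexes are multiplied together. Our Lyapunov function does not cover it, and we have found no oscillation there. For networks that are not strongly connected we answer Question 1, but Question 2 only in part. A component of type {\bf C} gives strange attractors by {\bf O1}. We have not treated chaos that arises when one component forces another.

The constructions use large Hill exponents and widely separated rates, and we give no numerical bounds for them. It would be useful to know how large the exponents must be for each minimal network. It would also be useful to locate the chaotic parameters in the parameter graph used in \cite{GGK}. Theorem~\ref{thm:main} identifies the networks for which such a search has something to find.

\end{document}
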